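\documentclass[preprint,1p,times]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\udens}{\operatorname{\overline{dens}}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}
\title{Existence and non-existence of completely distributionally irregular operators}
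\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which separable infinite dimensional Banach spaces carry an operator whose non-zero vectors are all distributionally irregular. Such an operator exists whenever the space contains uniformly complemented copies of $\ell_p^n$ for some $p$, and it can be chosen to be a hypercyclic compact perturbation of the identity. On an arbitrary space we obtain a hypercyclic operator with a prescribed dense distributionally irregular manifold, all of whose non-zero orbits are distributionally unbounded. Finally, we construct a separable space with no completely distributionally irregular operator. In the complex case this space is not even a Li-Yorke scrambled set for any of its operators.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An operator $T$ on a Banach space is \emph{hypercyclic} if it has a dense orbit, and \emph{weakly mixing} if $T\oplus T$ is hypercyclic. By a theorem of Ansari \cite{An} and Bernal-Gonz\'alez \cite{Be}, the geometry of a separable infinite dimensional space never prevents hypercyclicity. We are concerned with the same question for the strongest forms of Li-Yorke and distributional chaos. We write $\abs{A}$ for the cardinality of a finite set, and $\udens(A)=\limsup_n\abs{A\cap[1,n]}/n$ for $A\subset\N$.

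\begin{definition}
A set $\Gamma$ is \emph{scrambled} for $T$ if
\[
\liminf_n\norm{T^n(x-y)}=0<\limsup_n\norm{T^n(x-y)}
\]
for all distinct $x,y\in\Gamma$. It is \emph{distributionally scrambled} if there is $\eps>0$ such that, for all such $x,y$ and all $\tau>0$,
\[
\udens\{n:\norm{T^n(x-y)}<\tau\}=\udens\{n:\norm{T^n(x-y)}\ge\eps\}=1 .
\]
\end{definition}

\begin{definition}[\cite{BBMP,MOP}]
A vector $x$ is \emph{distributionally irregular} for $T$ if there are $A,B\subset\N$ of upper density $1$ with $\lim_{n\in A}T^nx=0$ and $\lim_{n\in B}\norm{T^nx}=\infty$. An orbit with the second property is \emph{distributionally unbounded}. A \emph{distributionally irregular manifold} is a linear subspace whose non-zero vectors are distributionally irregular. If the whole space is such a manifold, $T$ is \emph{completely distributionally irregular}.
\end{definition}

By homogeneity and a diagonal argument, the last property means that the whole space is distributionally scrambled. Our starting point is the existence theorem of Berm\'udez, Bonilla, Mart\'{\i}nez-Gim\'enez and Peris.

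\begin{theorem}[\cite{BBMP}]\label{source}
Each separable infinite dimensional Banach space carries a hypercyclic operator with a dense distributionally irregular manifold.
\end{theorem}

The manifold found there has countable dimension, and the best conceivable conclusion would replace it by the whole space. Mart\'{\i}nez-Gim\'enez, Oprocha and Peris \cite{MOP} achieved this on weighted $\ell_p$-spaces. Bernardes, Bonilla and Peris \cite{BBP} found an invertible hypercyclic $T$ such that every $x\ne0$ is \emph{absolutely mean irregular} for $T$ and $T^{-1}$; for $T$ this means that the averages $\frac1n\sum_{i=1}^n\norm{T^ix}$ have lower limit $0$ and upper limit $\infty$. These examples are shifts, so they are not available on a space like that of Argyros and Haydon \cite{AH}, where every operator is scalar plus compact.

We prove three results. Theorem~\ref{all} strengthens Theorem~\ref{source} on every space. Theorem~\ref{main} reaches the best conceivable conclusion on all spaces with uniformly complemented $\ell_p^n$'s. Theorem~\ref{counter} shows that this conclusion is false in general, even if hypercyclicity is dropped.

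Throughout, $X$ is a separable infinite dimensional Banach space, real or complex, with closed unit ball $B_X$. Two operators are \emph{disjoint} if both of their products vanish. For projections, $P\le Q$ means $PQ=QP=P$. Standard facts on $2$-summing operators, their norm $\pi_2$, and the local theory of Banach spaces can be found in \cite{DJT}.

\section{Operators with distributionally unbounded orbits}

Let $\cN_0$ be the set of nilpotent operators of finite rank on $X$, and let $\cN$ be its norm closure. Baire's theorem was applied in this setting by Shkarin \cite{Sh} to produce hypercyclic operators. Each $K\in\cN$ is compact. It is also quasinilpotent, since an isolated non-zero point of the spectrum would survive small perturbations. Hence $K\mapsto(I+K)^{-1}-I$ is a homeomorphism of $\cN$.

Given $N\in\cN_0$ and finitely many vectors $y$ and functionals $f$, there is a finite rank projection $P$ with $N=PNP$, $Py=y$ and $fP=f$.

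\begin{lemma}\label{poly}
Let $N=PNP\in\cN_0$, where $P$ is a finite rank projection, and let $k\in\N$. There are $N_n\in\cN_0$ with $N_n\to N$ and
\[
\max_{n\le\abs{i}\le kn}\norm{(I+N_n)^iP}\to0 .
\]
The same holds, for another sequence $(N_n)$, with $P(I+N_n)^i$ in place of $(I+N_n)^iP$.
\end{lemma}

\begin{proof}
Let $N^d=0$ and $E=\ran P$. Constants $C$ will not depend on $n$. A normalized basic sequence in $\ker P$ and the Hahn-Banach theorem give uniformly bounded operators $J_j:E\to X$ and $F_j:X\to E$, $j\ge0$, with $F_iJ_j=\delta_{ij}I$, where $J_0$ is the inclusion and $F_0=P$. For large $n$ put $m=\lceil\log^2n\rceil$, $\ell=2m+d$ and
\[
N'=N+\ell^{-2}\sum_{j=1}^\ell J_{j-1}F_j .
\]
This operator is block triangular, so $N'\in\cN_0$, and $\norm{N'-N}\le C/\ell$. Let $\Delta$ be the forward difference, and define the polynomials
\begin{gather*}
q(t)=\Big(1-\frac{t^2}{(2kn)^2}\Big)^m,\qquad r(t)=\Delta q(t)\,(I+N)^{t+1}P,\\
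V(t)=q(t)(I+N)^tP+\sum_{j=1}^\ell\ell^{2j}J_j\,\Delta^{j-1}r(t).
\end{gather*}
Since $\deg r<\ell$, we have $(I+N')V(t)=V(t+1)$.

For real $\abs{s}\le2kn$ let $e(s)=\exp(-ms^2/(2kn)^2)$. On the complex disc with centre $s$ and radius $n/m$ we have $\abs{q}\le Ce(s)$. Hence $\abs{q^{(a)}(s)}\le C(\ell^2/n)^ae(s)$ for $a\le\ell$. Now $\Delta^aq(t)$ is an average of $q^{(a)}$ over $[t,t+a]$, and
\[
\Delta^{j-1}r(t)=\sum_{0\le b<\min(j,d)}\binom{j-1}{b}\Delta^{j-b}q(t+b)\,N^b(I+N)^{t+1}P .
\]
So, for $\abs{t}\le kn$, the sum in the definition of $V(t)$ has norm at most
\[
C\ell^{3d}(1+\abs{t})^d\max_{t\le s\le t+\ell}e(s)\sum_{a\ge1}(\ell^4/n)^a .
\]
It follows that $V(0)\to P$, and that $\norm{V(i)}\le Cn^d\exp(-m/(16k^2))\to0$ for $n\le\abs{i}\le kn$. Put $U=I-P+V(0)$ and $N_n=U^{-1}N'U$. Then $U\to I$ and $(I+N_n)^iP=U^{-1}V(i)$.

For the second assertion, use $J_jF_{j-1}$ in $N'$ and $\Delta^{j-1}r(t)F_j$ in $V(t)$. Then $V(t)(I+N')=V(t+1)$, and $N_n=UN'U^{-1}$ satisfies $P(I+N_n)^i=V(i)U^{-1}$.
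\end{proof}

\begin{theorem}\label{all}
Let $Y$ be a dense subspace of $X$ of countable dimension. For all $K$ in a residual subset of $\cN$, the operator $T=I+K$ is weakly mixing, and there are $A,B\subset\N$ of upper density $1$ such that
\[
\lim_{i\in A}T^{\pm i}y=0\quad(y\in Y),\qquad
\lim_{i\in B}\norm{T^{\pm i}x}=\infty\quad(x\in X\setminus\{0\}).
\]
\end{theorem}

\begin{proof}
Let $(y_j)$ span $Y$, and let $(f_j)\subset X^*$ separate the points of $X$. For $k\in\N$, consider the set of $K\in\cN$ for which some $n\ge k$ satisfies
\[
\norm{(I+K)^iy_j}<1/k\qquad(j\le k,\ n\le\abs{i}\le kn).
\]
It is open, and it is dense by Lemma~\ref{poly}. The same is true with $\norm{f_j(I+K)^i}$ in place of $\norm{(I+K)^iy_j}$. Take $K$ in all these sets, and let $A$ and $B$ be the unions of the corresponding intervals $[n,kn]$. The first limit is clear. The second follows from $\abs{f_j(x)}\le\norm{f_jT^{\mp i}}\norm{T^{\pm i}x}$. Finally, for $u,v\in Y$ we have $u+T^{-i}v\to u$ and $T^i(u+T^{-i}v)\to v$ along $A$, so $T\oplus T$ is topologically transitive.
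\end{proof}

\section{Existence of completely distributionally irregular operators}

It remains to bring every orbit near $0$. If $(I+K)^{n_j}\to0$ pointwise with $K\in\cN$, then $X$ has the bounded approximation property. In general, therefore, the times must depend on the vector. We will arrange this under the following local hypothesis.

\begin{definition}
Let $1\le p\le\infty$. The space $X$ \emph{contains uniformly complemented $\ell_p^n$'s} if there is $\gamma\ge1$ such that for every $n$ there are $J:\ell_p^n\to X$ and $F:X\to\ell_p^n$ with $FJ=I$, $\norm{J}\le1$ and $\norm{F}\le\gamma$.
\end{definition}

We assume this property up to Theorem~\ref{main}. By Khintchine's inequality, if it holds for some $1<p<\infty$, then it holds for $p=2$. So we take $p\in\{1,2,\infty\}$.

After replacing $\gamma$ by $4\gamma$, the copy of $\ell_p^n$ can be chosen \emph{disjoint} from any given finite rank projection $P$, that is, with $PJ=0$ and $FP=0$. Indeed, split a copy of $\ell_p^{nM}$ into $M$ blocks $(J_a,F_a)$. The pairs $(PJ_a,F_aP)$ lie in a fixed compact set, so two of them are arbitrarily close when $M$ is large. For these two, put $J'=(I-P)(J_a-J_b)$ and $F'=(F_a-F_b)(I-P)$. Then $F'J'$ is close to $2I$, and we use $J'/3$ and $3(F'J')^{-1}F'$.

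Our first tool is a chain of projections from which each vector can select a good member. The division of the proof into two cases follows an idea from Terenzi's construction of strong Markushevich bases \cite{Te}: either certain coordinates of the vector are all small, or a large one is used to correct the error.

\begin{proposition}\label{chain}
For every finite rank projection $P_0$ there are finite rank projections $P_0\le P_1\le\dots\le P_M$ such that
\[
\min_j\norm{z-P_jz}\le50\gamma\qquad(z\in B_X).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the correction.} Choose finitely many $z_i\in B_X$ such that the vectors $P_0z_i$ form a $1$-net of $P_0B_X$. Let $E\subset\ker P_0$ be a subspace of finite dimension $d\ge1$ containing all $(I-P_0)z_i$, and let $P$ be a projection onto $E$ disjoint from $P_0$. If $z\in B_X$ and $\norm{P_0(z-z_i)}\le1$, put $\tau(z)=Pz-(I-P_0)z_i\in E$. Then
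\begin{equation}\label{tau}
\norm{z-P_0z-Pz+\tau(z)}\le3,\qquad\norm{\tau(z)}\le\rho,
\end{equation}
for some $\rho\ge1$ independent of $z$.

Take finitely many $\psi\in B_{X^*}$ with $\norm{e}\le2\max_\psi\abs{\psi(e)}$ on $\ran(P_0+P)$. Let $g_1,\dots,g_G$, $G\ge1$, be linearly independent functionals which vanish on this range and whose span contains every $\psi(I-P_0-P)$. Take biorthogonal vectors $x_a\in\ker(P_0+P)$, and rescale so that $\sum_a\norm{x_a}\le1$. Since $\psi((P_0+P)z)=\psi(z-\sum_ag_a(z)x_a)$, we have
\begin{equation}\label{smallcase}
\norm{(P_0+P)z}\le4\quad\text{if }z\in B_X\text{ and }\max_a\abs{g_a(z)}\le1 .
\end{equation}

\emph{Step 2: auxiliary coordinates.} Fix $H\in\N$ with $2^H\ge\max_a\norm{g_a}$. A \emph{stage} is a pair $(a,b)$ with $1\le a\le G$ and $0\le b\le H$. We order the $S=G(H+1)$ stages by increasing $a$, and then by decreasing $b$. Fix an isomorphism $\iota:E\to\ell_p^d$ with $\norm{\iota}\le1/(\rho S)$, and put $\rho'=4\gamma\norm{\iota^{-1}}$. Let $e_1,\dots,e_D$ be a $1$-net of the ball of radius $2(\rho+\rho')$ in $E$, and let $e_0=0$. Only now choose a large integer $m$. The indices $k=1,\dots,Sm$ are assigned to the stages in order, $m$ to each, and $(a(k),b(k))$ denotes the stage of $k$.

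For $L=SmD$, some space $Z=\ell_p^n$ carries contractive projections $0=\Pi_0\le\Pi_1\le\dots\le\Pi_L$, unit vectors $v_s\in\ran(\Pi_s-\Pi_{s-1})$ and functionals $\varphi_s=\varphi_s(\Pi_s-\Pi_{s-1})$ with
\[
\varphi_s(v_s)=1,\qquad\sum_s\abs{\varphi_s(\xi)}^2\le\norm{\xi}^2\quad(\xi\in Z).
\]
For $p=1,2$ use the unit vector basis. For $p=\infty$ use $L_\infty(\{-1,1\}^L)$, the conditional expectations onto the first $s\ge1$ coordinates, and the Rademacher functions.

Let $(J,F)$ be a copy of $\ell_p^{Sm}\oplus_p\ell_p^{Sm}(\ell_p^d)\oplus_pZ$ which is disjoint from $P_0+P+\sum_ag_a(\cdot)x_a$. Its three summands provide the following objects.
\begin{itemize}
\item The vector $w_k$ is $8\gamma m^{-1/p}$ times the image of the $k$-th unit vector. The functional $w_k^*$ is the corresponding coordinate of $F$, scaled so that $w_k^*(w_k)=1$.
\item The operator $J_k:E\to X$ is $m^{-1/p}\iota$ followed by the $k$-th block of $J$. The operator $F_k:X\to E$ is the $k$-th block of $F$ followed by $m^{1/p}\iota^{-1}$.
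\item For $1\le i\le D$ and $s=(k-1)D+i$, we put $\Delta_{k,i}=J(\Pi_s-\Pi_{s-1})F$, $v_{k,i}=Jv_s$ and $\varphi_{k,i}=\varphi_sF$.
\end{itemize}
A sum of at most $m$ distinct $w_k$ has norm at most $8\gamma$, and $\norm{\sum_{l<k}J_l}\le1/\rho$. Given $z\in B_X$, each of the inequalities
\begin{equation}\label{goodk}
\abs{w_k^*(z)}\le\tfrac12,\qquad\norm{F_kz}\le\rho',\qquad
D\sum_{i=1}^D\abs{\varphi_{k,i}(z)}\norm{e_i-e_{i-1}}\le\tfrac12
\end{equation}
fails for at most $m/4$ values of $k$. For the first two this follows from $\norm{Fz}\le\gamma$. For the third it follows from $\sum_{k,i}\abs{\varphi_{k,i}(z)}^2\le\gamma^2$, since $m$ is large. So every stage contains an index $k$ satisfying \eqref{goodk}.

\emph{Step 3: the chain.} Put $\Phi_{Sm+1}=0$ and
\[
h_k=w_k^*+2^{-b(k)}g_{a(k)},\qquad
\Phi_ky=F_ky+D\sum_{i=1}^D\varphi_{k,i}(y)(e_i-e_{i-1}).
\]
We make a list whose items consist of a subspace and of linear equations for $y\in X$. The first two items are
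\[
\ran P_0:\ \ P_0y=0;\qquad\qquad E:\ \ Py=\Phi_1y .
\]
Then, for $k=1,\dots,Sm$ in turn, we append the items
\[
\begin{array}{lll}
(k,i),\ i=1,\dots,D, & \ran\Delta_{k,i}: & \Delta_{k,i}y=h_k(y)v_{k,i}/D;\\[2pt]
(k,*), & \spa\{w_k\}+J_kE: & h_k(y)=0,\quad\Phi_ky=\Phi_{k+1}y .
\end{array}
\]
If $k$ is the last index with $a(k)=a$, we also append $\spa\{x_a\}$ with the equation $g_a(y)=0$.

Fix an initial segment of the list, and let $W$ be the sum of its subspaces. Every coset $z+W$ contains exactly one solution $y$ of its equations. Indeed, they determine the free coordinates of $y$ one after another: first $P_0y$ and the $g_a(y)$, then the $w_k^*(y)$, then the $\Delta_{k,i}y$, then the $F_ky$ in decreasing order of $k$, and finally $Py$. Thus $z\mapsto z-y$ is a bounded projection onto $W$. As the segment grows, the ranges increase and the kernels decrease. We obtain a chain $P_0\le P_1\le\dots\le P_M$.

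\emph{Step 4: the estimate.} Let $z\in B_X$. For a segment of the list, let $\Pi$ be the sum of those projections $w_l^*(\cdot)w_l$, $J_lF_l$ and $\Delta_{l,i}$ whose ranges occur in it. Then $\norm{\Pi}\le\gamma$.

If $\max_a\abs{g_a(z)}\le1$, take the whole list. Then $y=z-(P_0+P)z-\sum_ag_a(z)x_a-\Pi z$, and $\norm{y}\le6+\gamma$ by \eqref{smallcase}.

Otherwise let $a$ be the least index with $\abs{g_a(z)}>1$, and let $2^b<\abs{g_a(z)}\le2^{b+1}$. Take $k$ in the stage $(a,b)$ satisfying \eqref{goodk}, and put $h=h_k(z)$. Then $1/2\le\abs{h}\le5/2$, so $\norm{F_kz+he_j-\tau(z)}\le5/2$ for some $1\le j\le D$. Stop the list at the item $(k,j)$. The solution $y$ satisfies $h_k(y)=h$, and $\Delta_{l,i}y=0$ for $l<k$. Hence $Py$ and all $F_ly$, $l<k$, are equal to
\[
u:=\Phi_ky=F_kz+he_j+D\sum_{i>j}\varphi_{k,i}(z)(e_i-e_{i-1}),
\]
and $\norm{u-\tau(z)}\le3$. Explicitly,
\begin{align*}
y={}&(z-P_0z-Pz+u)+\sum_{l<k}J_lu-\sum_{a'<a}g_{a'}(z)x_{a'}-\Pi z\\
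&-g_a(z)\sum_{l<k,\ a(l)=a}2^{-b(l)}w_l+\frac hD\sum_{i\le j}v_{k,i}.
\end{align*}
By \eqref{tau} and Step 2, the six terms have norms at most $6$, $4$, $1$, $\gamma$, $32\gamma$ and $5/2$.
\end{proof}

The projections $I-P_j$ are easily imitated by the powers of an operator with eigenvalues in $(0,1)$. The next two lemmas remove these eigenvalues. They use the slowly varying coefficients of Berg \cite{Bg}, in the spirit of the theory of approximation by nilpotent operators on Hilbert space \cite{He}. By a \emph{shift} we mean the contraction $S_n(x_1,\dots,x_n)=(0,x_1,\dots,x_{n-1})$ on a space $\ell_p^n(\ell_p^d)$.

\begin{lemma}\label{berg}
If an operator $A$ on $\ell_p^d$ has spectral radius less than $1$, then the distance from $A\oplus S_n$ to the nilpotent operators tends to $0$.
\end{lemma}

\begin{proof}
For $x=(x_0,\dots,x_n)$ put
\[
Mx=(Ax_0,x_0,\dots,x_{n-1}),\qquad(Wx)_k=x_k-(1-k/n)Ax_{k+1},
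\]
where $x_{n+1}=0$. Then $(WM-S_{n+1}W)x=\frac1n(0,Ax_1,\dots,Ax_n)$ and $\norm{W^{-1}}\le\sum_j\norm{A^j}$. So $M$ is within $O(1/n)$ of the nilpotent operator $W^{-1}S_{n+1}W$. Conjugate both by $\operatorname{diag}(\sqrt n,1,\dots,1)$. Their distance becomes $O(n^{-1/2})$, and the conjugate of $M$ is within $n^{-1/2}$ of $A\oplus S_n$.
\end{proof}

\begin{lemma}\label{absorb}
Let $B=QBQ$, where $Q$ is a finite rank projection. Suppose that the spectrum of $B|_{\ran Q}$ lies in $[-s,0)$, where $0<s<1$. For all $L\in\N$ and $\eps>0$ there is an operator $G$, disjoint from $Q$, with
\[
\norm{G}\le2\gamma s,\qquad\max_{0\le i\le L}\norm{(I+G)^i}\le5\gamma,\qquad\dist(B+G,\cN_0)<\eps .
\]
\end{lemma}

\begin{proof}
Identify $\ran Q$ with some $\ell_p^d$. Let $s_l=(2/3)^ls$, and choose $\nu$ with $2s_\nu\le1/L$. We write $S$ for shifts of suitable sizes. By Lemma~\ref{berg} applied to $I+B/s_0$, the operator $B\oplus s_0(S-I)$ is as close as we wish to an operator with spectrum $\{-s_0\}$. Since $\abs{1-s_0/s_1}<1$, we can add a summand $s_1(S-I)$ and move the spectrum to $\{-s_1\}$, and so on. When the spectrum is $\{-s_\nu\}$, a last summand $2s_\nu S$ moves it to $\{0\}$. Thus $B\oplus G_0$ is as close as we wish to a nilpotent operator, where
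\[
G_0=s_0(S-I)\oplus\dots\oplus s_\nu(S-I)\oplus2s_\nu S
\]
acts on some $\ell_p^n$. We have $\norm{G_0}\le2s$ and $\norm{I+G_0}\le1+1/L$. Put $G=JG_0F$, where $(J,F)$ is a copy of $\ell_p^n$ disjoint from $Q$. Then $(I+G)^i=I+J((I+G_0)^i-I)F$, which gives the second estimate. The third holds because the transfer of operators from $\ran Q\oplus_p\ell_p^n$ to $X$ has norm bounded independently of $n$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $X$ contains uniformly complemented $\ell_p^n$'s for some $1\le p\le\infty$. For all $K$ in a residual subset of $\cN$, the operator $T=I+K$ is weakly mixing, and every non-zero vector is distributionally irregular and absolutely mean irregular for both $T$ and $T^{-1}$. In particular, $K$ can have arbitrarily small norm.
\end{theorem}

\begin{proof}
For $y\in X$ and $k\in\N$, let $\mathcal W(y,k)$ be the set of $K\in\cN$ such that, for some $L\ge k$,
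\begin{equation}\label{W}
\sup_{z\in B_X}\ \min_{k\le n\le L}\ \frac1n\sum_{i=1}^n\norm{(I+K)^i(y+z/k)}<\frac{300\gamma^2}{k}.
\end{equation}
This set is open. To see that it is dense, take $N\in\cN_0$ and a finite rank projection $P_0$ with $N=P_0NP_0$ and $P_0y=y$. Let $(P_j)_{j\le M}$ be given by Proposition~\ref{chain}. For small $s>0$ and $0<r_j\le s$ put
\[
B=N-sP_0-\sum_{j=1}^Mr_j(P_j-P_{j-1}).
\]
Then
\[
(I+B)^i=((1-s)I+N)^iP_0+\sum_{j=1}^M(1-r_j)^i(P_j-P_{j-1})+I-P_M .
\]
Choose $n_0,r_1,n_1,\dots,r_M,n_M$ in this order, with each $n_j\ge k$ large and each $r_j$ small compared with the previous choices. We can then ensure that
\[
\frac1{n_j}\sum_{i=1}^{n_j}\norm{(I+B)^i-(I-P_j)}\le\frac1{k(\norm{y}+1)}\qquad(0\le j\le M).
\]
Let $L=\max_jn_j$. Since $(I-P_j)y=0$, the left side of \eqref{W} for $B$ is at most $51\gamma/k$. Take $G$ from Lemma~\ref{absorb} with $Q=P_M$. As $(I+B+G)^i=(I+G)^i(I+B)^i$, the left side of \eqref{W} for $B+G$ is at most $255\gamma^2/k$. The bound on $\norm{G}$ does not depend on $\eps$. So, for small $\eps$, an operator $K\in\cN_0$ within $\eps$ of $B+G$ satisfies \eqref{W}. Moreover $\norm{K-N}=O(s)+\eps$, and density follows.

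Now let $K$ belong to $\mathcal W(y,k)$ for all $k$ and all $y$ in a countable dense set. Then $\liminf_n\frac1n\sum_{i=1}^n\norm{T^ix}=0$ for every $x\in X$. By Chebyshev's inequality and a diagonal argument, $T^ix\to0$ along a set of upper density $1$. The same holds for $T^{-1}$ on a residual set, by means of the homeomorphism $K\mapsto(I+K)^{-1}-I$. Theorem~\ref{all} supplies the remaining assertions.
\end{proof}

\begin{corollary}
The conclusion of Theorem~\ref{main} holds if $X$ has non-trivial type, if $X$ or $X^*$ has no finite cotype, or if $X$ has an unconditional basis.
\end{corollary}

\begin{proof}
A space of non-trivial type contains uniformly complemented $\ell_2^n$'s \cite{FT,P82}. A space without finite cotype contains $\ell_\infty^n$'s uniformly \cite{MP}. If these lie in $X$, they are uniformly complemented. If they lie in $X^*$, then the spaces $\ell_1^n$ are uniformly quotients of $X$, and hence uniformly complemented subspaces. A space with an unconditional basis contains uniformly complemented $\ell_p^n$'s for some $p\in\{1,2,\infty\}$ \cite{Tz}.
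\end{proof}

This covers all uniformly convex spaces and the $\mathcal L_\infty$-space of \cite{AH}. A recent preprint \cite{OA} proves that a space with the approximation property is $K$-convex, that is, of non-trivial type, as soon as it and its dual have finite cotype. With that result, which we use nowhere else, the corollary applies to \emph{every $X$ with the approximation property}.

\section{A space with few operators}

We now build the space of our counterexample. The extensions used here, and the methods of Lemmas~\ref{quot} and~\ref{tower}, come from the work of Kislyakov and Pisier and from Pisier's solution of Grothendieck's problem on tensor norms; see \cite{P83,P86}. We need in addition to control all operators on the space, and this is done by Lemma~\ref{key}.

We identify a finite sequence $x=(x_j)_{j\le n}$ with the operator $c\mapsto\sum c_jx_j$ on $\ell_2^n$, and write $\norm{x}$ for its operator norm. Let $\Omega_n=\{-1,1\}^n$ carry the uniform probability, with coordinates $\eps_j$ and Walsh functions $\eps_A$. For a vector valued function $z$ on $\Omega_n$ put $\hat z(A)=\E\,\eps_Az$. By Bessel's inequality, $\norm{(\hat z(A))_A}\le\norm{z}_{L_2}$. We say that $z$ \emph{represents} the sequence $(\E\,\eps_jz)_{j\le n}$. For $0<t<1$ put
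\[
z_t=\sum_{A\ne\emptyset}t^{\abs{A}-1}\hat z(A)\eps_A .
\]
Since $\E z+tz_t$ is the convolution of $z$ with a probability measure, $\norm{z_t}_\infty\le2\norm{z}_\infty/t$. If $z$ represents $x$ and $\Phi$ represents $g$, then
\begin{equation}\label{noise}
\sum_jx_j\otimes g_j=\E(z_t\otimes\Phi)-\sum_{\abs{A}\ge2}t^{\abs{A}-1}\hat z(A)\otimes\hat\Phi(A).
\end{equation}

\begin{definition}
A space has \emph{property $(E_\beta)$} if every finite sequence $x$ in it is represented by a function $z$ with $\norm{z}_\infty\le\beta\norm{x}$.
\end{definition}

By the dual form of Khintchine's inequality, $\ell_\infty^m$ has $(E_2)$. The property $(E_\beta)$ passes to $\ell_\infty$-sums.

\begin{lemma}\label{quot}
Let $Z$ be finite dimensional, let $Z^*$ have $(E_\beta)$, and let $R\subset Z$ be $\kappa$-isomorphic to a Hilbert space. Then $R^\perp$ has $(E_{16\kappa\beta^2})$.
\end{lemma}

\begin{proof}
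Let $f$ be a sequence in $R^\perp$ with $\norm{f}\le1$. Represent it by $\Phi:\Omega_n\to Z^*$ with $\norm{\Phi}_\infty\le\beta$, and put $t=1/(2\kappa\beta)$. The function $\Phi|_R$ has no Walsh terms of degree one, so Parseval's identity gives $\norm{\Phi_t|_R}_{L_2(R^*)}\le\kappa t\beta=1/2$. Let $\Psi(\omega)\in Z^*$ be a norm preserving extension of $\Phi_t(\omega)|_R$. Then $\Phi_t-\Psi$ takes values in $R^\perp$ and is bounded by $8\kappa\beta^2$. It represents a sequence $f'$ with $\norm{f-f'}\le\norm{\Psi}_{L_2}\le1/2$. Now iterate with $f-f'$.
\end{proof}

We use Kashin's theorem in the following form \cite[Chapter 7]{P86}. There is $\kappa\ge13$ such that, for every $n$, the space $L_2$ of the uniform probability on $3n$ points is an orthogonal sum $H_1\oplus H_2\oplus H_3$ of $n$-dimensional spaces, with $\norm{h}_2\le\kappa\norm{h}_1$ on $H_1\oplus H_2$ and on $H_1\oplus H_3$. In the complex case we complexify a real decomposition. Fix
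\[
\beta=128\kappa+1,\qquad\lambda=16\kappa\beta^2 .
\]

Let $Z$ be finite dimensional, and let $L$ be the $L_1$-space of a finite probability space. Let $R\subset L$ be a subspace on which $\norm{r}_2\le\kappa\norm{r}_1$, and let $u:R\to Z$ satisfy $\norm{ur}\le\norm{r}_2/\lambda$. We call
\[
Z'=(Z\oplus_1L)/\{(ur,-r):r\in R\}
\]
an \emph{elementary extension} of $Z$. It contains $Z$ isometrically, and the natural contraction $L\to Z'$ extends $u$. A contraction on $Z'$ is the same as a pair of contractions, $V$ on $Z$ and $V'$ on $L$, with $V'|_R=Vu$. A \emph{tower} is a space obtained from $\{0\}$ by finitely many elementary extensions.

\begin{lemma}\label{tower}
The dual of a tower has $(E_\beta)$.
\end{lemma}

\begin{proof}
Suppose that $Z^*$ has $(E_\beta)$, and let $(f_j,f_j')\in Z^*\oplus_\infty L^*$ be a sequence of norm at most $1$ in $(Z')^*$. Represent $f$ by $\Phi$ with $\norm{\Phi}_\infty\le\beta$. Each functional $\Phi(\omega)u$ has norm at most $1$ on $R\subset L$, so it extends to some $\Psi(\omega)\in B_{L^*}$. The sequence $(f_j'-\E\,\eps_j\Psi)_j$ lies in $R^\perp$ and has norm at most $2$. By Lemma~\ref{quot} it is represented by an $R^\perp$-valued function $\Psi'$ bounded by $128\kappa$. Then $(\Phi,\Psi+\Psi')$ is the required function.
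\end{proof}

\begin{definition}
A finite sequence $x$ is \emph{admissible} if $\norm{c}_2/\kappa<\norm{\sum c_jx_j}<\norm{c}_2$ for all $c\ne0$. A \emph{task} in $Z$ is a pair $(x,f)$, where $(x_j)_{j\le n}\subset Z$ is admissible, $(f_j)_{j\le n}\subset Z^*$, $\sum\norm{f_j}^2\le1$, and $f_i(x_j)=0$ for all $i,j$.
\end{definition}

\begin{lemma}\label{key}
Let $(x,f)$ be a task in a tower $Z$, and let $V:Z\to Y$ be a contraction into a finite dimensional space with $(E_\beta)$. There are towers $Z'\supsetneq Z$ and $W$, a contraction $U:Z'\to W^*$, and vectors $g_j\in W$ with $\norm{g_j}\le\lambda$, such that:
\begin{enumerate}
\item[(a)] $V$ extends to a contraction $Z'\to Y$;
\item[(b)] $x$ is represented in $Z'$ by a function bounded by $\lambda$;
\item[(c)] $\langle Uz,g_j\rangle=f_j(z)$ for $z\in Z$;
\item[(d)] $\abs{\sum_j\langle Sx_j,g_j\rangle}\le9\lambda^5\norm{S}$ for every operator $S:Z'\to W^*$.
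\end{enumerate}
\end{lemma}

\begin{proof}
To a sequence $y$ in a tower, with $\norm{y}\le\theta$, we can apply two kinds of elementary extension. We identify operators on $L$ with bounded vector valued functions.

In a \emph{Rademacher extension}, $R=\spa\{\eps_j\}$ and $u\eps_j=y_j/(\lambda\theta)$. It produces a function bounded by $\lambda\theta$ which represents $y$. Contractions into spaces with $(E_\lambda)$ extend to contractions.

In a \emph{Kashin extension} of type $i\in\{2,3\}$, with parameter $d\in\N$, we take $R=H_1\oplus H_i$, $u=0$ on $H_i$, and $uh_j=y_j/(d\lambda\theta)$, where $(h_j)$ is a fixed real orthonormal basis of $H_1$. It produces a function $z$ bounded by $d\lambda\theta$, orthogonal to $H_i$, with $\E\,h_jz=y_j$. Contractions into any space of dimension at most $d$ extend to contractions, since an operator from $R\subset L$ into such a space extends to $L$ with norm multiplied by at most $d$.

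Put $d=\dim Y+\dim Z$ and $t=1/(2\lambda^2)$, and choose $D\ge2$ with $d^2\lambda^32^{1-D}\le1$. By Lemmas~\ref{quot} and~\ref{tower}, the annihilator $Y_0\subset Z^*$ of the vectors $x_j$ has $(E_\lambda)$. Start $W$ with $L_1(\Omega_n)$, and put $g_j=\lambda\eps_j$. By $(E_\lambda)$ there is a contraction $L_1(\Omega_n)\to Y_0$ which sends $g_j$ to $f_j$.

Let $x^1=x$ and $g^1=g$. Suppose that $k<D$, $\norm{x^k}\le(t\lambda)^{k-1}$ and $\norm{g^k}\le\lambda^k$. With these bounds as $\theta$, make a Rademacher extension on each side. We get functions $z^k$ and $\Phi^k$ representing $x^k$ and $g^k$. Put $g^{k+1}_A=\hat\Phi^k(A)$. Put $x^{k+1}_A=-t^{\abs{A}-1}\hat z^k(A)$ if $\abs{A}\ge2$, and $x^{k+1}_A=0$ otherwise. These sequences satisfy the bounds for $k+1$. Finally, make a Kashin extension of type $2$ for $x^D$, and one of type $3$ for $g^D$, with functions $z$ and $\Phi$. This defines $Z'$ and $W$, and (a) and (b) hold.

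By Parseval's identity, $\E(z\otimes\Phi)=\sum_Ax^D_A\otimes g^D_A$. Hence \eqref{noise} gives
\[
\sum_jx_j\otimes g_j=\sum_{k<D}\E(z^k_t\otimes\Phi^k)+\E(z\otimes\Phi).
\]
The projective norm of the right side is at most $\sum_k4\lambda^52^{1-k}+d^2\lambda^32^{1-D}\le9\lambda^5$. This is (d).

The contraction into $Y_0$ extends to $W$. Its transpose $U:Z\to W^*$ satisfies (c) and vanishes on every $x_j$. Each map $u$ used in building $Z'$ takes values in $\spa\{x_j\}$ or in the image of the preceding new $L_1$-space. So $U$ extends to a contraction on $Z'$ which is zero on all the new $L_1$-spaces.
\end{proof}

\begin{proposition}\label{space}
Over either scalar field, there is a separable infinite dimensional space $X$ such that $X$ and $X^*$ have $(E_{9\lambda})$, and every operator on $X$ is the sum of a multiple of $I$ and a $2$-summing operator.
\end{proposition}

\begin{proof}
Start with a one-dimensional tower $Z_0$ and $Y=\{0\}$, and apply Lemma~\ref{key} repeatedly to obtain towers $Z_0\subset Z_1\subset\cdots$. After each step replace $Y$ by $Y\oplus_\infty W^*$, and $V$ by the pair formed by its extension and $U$. A task in $Z_m$ becomes a task in any later tower by the Hahn-Banach theorem. So we can arrange that, for every $m$, a countable dense set of tasks in $Z_m$ is treated. Let $X$ be the completion of $\bigcup_mZ_m$. Every $U$ then extends to a contraction on $X$.

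Let $T$ be an operator on $X$ with $\norm{T}\le1$. By (c), and by (d) with $S=UT|_{Z'}$, the functionals of a treated task $(x,f)$ have extensions $\tilde f_j\in X^*$ with
\[
\norm{\tilde f_j}\le\lambda,\qquad\Big|\sum_j\tilde f_j(Tx_j)\Big|\le9\lambda^5 .
\]
We deduce that every admissible sequence $x$ in $X$ satisfies
\begin{equation}\label{dist}
\Big(\sum_j\dist(Tx_j,\ran x)^2\Big)^{1/2}\le9\lambda^5 .
\end{equation}
Indeed, by continuity we may assume that $x$ lies in some $Z_m$. The left side equals $\sum f_j(Tx_j)$ for some task $(x,f)$ in $X$. Increase $m$ so that the vectors $Tx_j$ are close to $Z_m$, and approximate $(x,f|_{Z_m})$ by a treated task. Since the extensions $\tilde f_j$ are uniformly bounded, \eqref{dist} follows.

Now take finitely many sequences $x$ with $\norm{x}\le1$, padded with zeros to a common length $n$. Let $E$ be spanned by their terms and by the images of these under $T$. By Dvoretzky's theorem, applied in a suitable subspace of finite codimension, there is $y:\ell_2^n\to X$ with
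\[
\norm{c}_2\le\norm{yc}\le2\norm{c}_2,\qquad\norm{e}\le2\norm{e+yc}\quad(e\in E).
\]
In particular $\norm{c}_2\le3\norm{e+yc}$. So $y/4$ and $(x+yO)/4$ are admissible for every signed permutation matrix $O$. Write $[v]=(\sum_j\norm{v_j}^2)^{1/2}$ and $C=36\lambda^5$. By \eqref{dist} there are matrices $\sigma$ and $\tau$, with $\sigma$ independent of $x$ and $O$, such that
\[
[TyO-y\sigma O]=[Ty-y\sigma]\le C,\qquad[T(x+yO)-(x+yO)\tau]\le C .
\]
Subtracting, we get $[(Tx-x\tau)+y(\sigma O-O\tau)]\le2C$. Thus $[Tx-x\tau]\le4C$, and $\sigma O-O\tau$ has Hilbert-Schmidt norm at most $6C$. Hence $[Tx-xO^{-1}\sigma O]\le10C$. Averaging over $O$ gives $[Tx-\alpha x]\le10C$, with $\alpha=(\tr\sigma)/n$, for each of the given sequences. By compactness one scalar $\alpha$ works for all $x$ with $\norm{x}\le1$. This says that $\pi_2(T-\alpha I)\le10C$.

The decomposition $x=(x+y)-y$ also shows that $x/4$ is a limit of differences of sequences from treated tasks. A small error $e$ is represented by $\sum\eps_je_j$, so (b) gives $(E_{9\lambda})$ for $X$. For $X^*$, apply Lemma~\ref{tower} to the restrictions to $Z_m$, extend the values of the resulting functions to $X$, and take a weak$^*$ cluster point.
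\end{proof}

\section{Non-existence of operators with full scrambled sets}

We will show that, on the space just built, a non-zero quasinilpotent perturbation of the identity always has a large orbit. We need two lemmas. The first provides a vector on which a whole family of operators is large on average. We denote the trace norm of a matrix by $\norm{\cdot}_1$.

\begin{lemma}\label{column}
Let $X$ and $X^*$ have $(E_b)$, and let $(S_n)$ be a finite family of $2$-summing operators on $X$. For all $x:\ell_2^m\to X$ and $f:X\to\ell_2^m$,
\[
\sum_n\norm{fS_nx}_1\le8b^4\norm{f}\norm{x}\Lambda,\quad\text{where }\Lambda=\sup_{z\in B_X}\sum_n\norm{S_nz}.
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the supremum of $\sum_n\abs{\tr(f^nS_nx)}$ over all $m$ and all contractions $x:\ell_2^m\to X$ and $f^n:X\to\ell_2^m$. Represent $x$, and the coordinates of each $f^n$, by functions bounded by $b$. Bessel's inequality gives $\pi_2(f^n)\le b$, so $\Theta\le b\sum_n\pi_2(S_n)<\infty$. By \eqref{noise}, $\Theta\le2b^2\Lambda/t+tb^2\Theta$. Take $t=1/(2b^2)$ and use trace duality.
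\end{proof}

The second lemma is an exhaustion argument of the kind used in Nikishin's factorization theorem.

\begin{lemma}\label{greedy}
Let $(p_n)_{n\in J}$ be a finite family of seminorms on $X$, and let $H=1+\log\abs{J}$. Suppose that for every non-empty $J'\subset J$ some $z\in B_X$ satisfies $\sum_{n\in J'}p_n(z)\ge\Lambda\abs{J'}$. Then there are finitely many $z_i$ with $\sum_i\norm{z_i}\le1$ and $\max_ip_n(z_i)\ge\Lambda/H^2$ for all $n\in J$.
\end{lemma}

\begin{proof}
Start with $J'=J$ and take $z$ as in the hypothesis. For some $j\ge1$, at least $j$ of the numbers $p_n(z)$, $n\in J'$, are at least $\Lambda\abs{J'}/(jH)$. Select the vector $jz/(H\abs{J'})$, remove $j$ such indices from $J'$, and repeat. The sum of the ratios $j/\abs{J'}$ is at most $\sum_{i\le\abs{J}}1/i\le H$.
\end{proof}

Let $I_k$ be the set of integers in $[2^k,2^{k+1})$.

\begin{theorem}\label{escape}
Let $X$ be a complex space such that $X$ and $X^*$ have $(E_b)$ for some $b$. If $T-I$ is non-zero, quasinilpotent and $2$-summing, then there is $x\in X$ with
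\[
\sum_k\max_{n\in I_k}\frac1{\norm{T^nx}}<\infty .
\]
In particular, $\norm{T^nx}\to\infty$.
\end{theorem}

\begin{proof}
Let $A=\log T$, which is non-zero and quasinilpotent, and let $R_n=T^n-I$. For a quasinilpotent operator $Q$ put $M_Q(\rho)=\max_{j\ge0}\rho^j\norm{Q^j}$. Cauchy's inequalities show that
\begin{equation}\label{calc}
\norm{\phi(Q)}\le2M_Q(\rho)\quad\text{if $\phi$ is holomorphic and $\abs{\phi}\le1$ on $\{\abs{\zeta}<2/\rho\}$.}
\end{equation}
Applying this to the powers of $\rho\log(1+\zeta)$ and of $\rho(e^\zeta-1)$, we obtain
\begin{equation}\label{compare}
M_A(\rho n)\le2M_{R_n}(4\rho),\qquad M_{R_n}(\rho)\le2M_A(4\rho n)\qquad(\rho\ge1).
\end{equation}
Put $\delta_k=\log M_A(2^{k+3})$. This sequence is non-decreasing, and $\delta_k\ge k/2$ for large $k$. From now on $k$ is large and $\delta=\delta_k$. The constants $c,C>0$ do not depend on $k$. Call $n\in I_k$ \emph{small} if $\norm{T^n}\le\delta^{20}$, and \emph{large} otherwise. Let $\mathcal K$ be the set of those $k$ for which $I_k$ contains a small $n$.

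\emph{Step 1: $\mathcal K$ is sparse.} Let $n\in I_k$ be small. By \eqref{compare}, $M_{R_n}(32)\ge e^\delta/2$. An index $j$ attaining this maximum therefore satisfies $(64\delta^{20})^j\ge e^\delta/2$. Using \eqref{compare} again, we get $M_A(2^{k+9})\ge M_{R_n}(64)/2\ge2^{j-2}e^\delta$. Hence
\begin{equation}\label{jump}
\delta_{k+6}\ge\delta+\nu,\qquad\nu:=\delta/(40\log\delta).
\end{equation}
So only $O(l)$ indices $k\in\mathcal K$ satisfy $2^l\le\delta_k<2^{l+1}$, and
\begin{equation}\label{sparse}
\sum_{k\in\mathcal K}\delta_k^{-\eps}<\infty\quad\text{for every }\eps>0 .
\end{equation}

\emph{Step 2: approximate eigenvectors.} Let $k\in\mathcal K$, $B=2^kA$ and $m=\lfloor\sqrt\delta\rfloor$. By \eqref{jump} and Cauchy's inequalities, the maximum of $\norm{(I-\zeta B)^{-1}}$ on each circle $\abs{\zeta}=\rho\ge2^9$ is at least $e^{\delta+\nu}$. So there are scalars $\mu_a$ and unit vectors $w_a$, $1\le a\le m$, with
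\[
\abs{\mu_a}=2^{-10}(1+a/m),\qquad\norm{(B-\mu_a)w_a}\le e^{-\delta-\nu}.
\]
For $n\in I_k$ put $\phi_n(\zeta)=\exp(n\zeta/2^k)-1$, so that $R_n=\phi_n(B)$. Since $M_B(8)=e^\delta$, the estimate \eqref{calc}, applied to a multiple of $(\phi_n(\zeta)-\phi_n(\mu_a))/(\zeta-\mu_a)$, gives
\begin{equation}\label{eigen}
\norm{R_nw_a-\phi_n(\mu_a)w_a}\le Ce^{-\nu}.
\end{equation}
The numbers $\phi_n(\mu_a)$ have moduli at least $2^{-11}$ and mutual distances at least $c/m$.

Let $n$ be small. The operator
\[
\prod_{a'\ne a}\frac{R_n-\phi_n(\mu_{a'})}{\phi_n(\mu_a)-\phi_n(\mu_{a'})}
\]
has norm at most $\delta^{Cm}$. Up to errors of size $\delta^{Cm}e^{-\nu}$, it fixes $w_a$ and annihilates the other $w_{a'}$. As $m\log\delta=o(\nu)$, we get $\max_a\abs{c_a}\le\delta^{Cm}\norm{\sum c_aw_a}$ for all scalars $c_a$. Thus $W=\spa\{w_a\}$ has dimension $m$. By \eqref{eigen}, $R_n|_W$ is within $1/\delta$ of the diagonal operator $D_n:w_a\mapsto\phi_n(\mu_a)w_a$.

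Since $\pi_2(I_W)=\sqrt m$, there are a contraction $v$ from $\ell_2^m$ onto $W$ and $f:X\to\ell_2^m$ with $fv=I$ and $\norm{f}\le\sqrt m$. For small $n$, the matrix $fD_nv$ has norm at most $\delta^{21}$, and its determinant has modulus at least $2^{-11m}$. So at least $cm/\log\delta$ of its singular values exceed $2^{-12}$. Consequently
\[
\norm{f(I-Q)R_nv}_1\ge cm/\log\delta
\]
for every operator $Q$ of rank at most $200$.

Let $J'$ be a non-empty set of small $n\in I_k$, and let $Y_n$, $n\in J'$, be subspaces of dimension at most $200$. Take projections $Q_n$ onto $Y_n$ with $\norm{Q_n}\le200$. For $z\in B_X$ we have $\norm{(I-Q_n)R_nz}\le201(\dist(T^nz,Y_n)+1)$. Apply Lemma~\ref{column} to $S_n=(I-Q_n)R_n$. Since $\sqrt m\sim\delta^{1/4}$, we obtain $z\in B_X$ with
\begin{equation}\label{robust}
\sum_{n\in J'}\dist(T^nz,Y_n)\ge\delta^{0.22}\abs{J'} .
\end{equation}

\emph{Step 3: polynomial approximation.} For any large $k$, put $D=\lceil\delta\rceil$ and $p(s)=\sum_{j\le D}s^jA^j/j!$. For $n\in I_k$ we have $n^j\norm{A^j}\le4^{-j}e^\delta$, so $\norm{T^n-p(n)}\le1$. There are at most $D+1$ functionals $\ell_i(S)=f_i(Sz_i)$, with $z_i\in B_X$ and $f_i\in B_{X^*}$, such that
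\begin{equation}\label{auer}
\norm{S}\le2(D+1)\max_i\abs{\ell_i(S)}\qquad(S\in\spa\{I,A,\dots,A^D\}).
\end{equation}
To see this, choose a basis of the dual of this span among the functionals of that form, with determinant at least half of the supremum, and use Cramer's rule.

We also need a simple count. Consider a curve in $\R^N$ whose coordinates are rational functions of degree $O(\delta)$. Its parameter interval splits into $O(N\delta)$ pieces on which all coordinates are continuous and monotone. Hence, for $\eps\le r$, the part of the curve inside $[-r,r]^N$ meets
\begin{equation}\label{count}
O(N^2\delta r/\eps)
\end{equation}
cubes of a grid of mesh $\eps$. Apply this to the real and imaginary parts of $(\ell_i(p(s)))_i$, with $r=2\delta^{20}$ and $\eps=1/(4D+4)$. By \eqref{auer}, there is a set $J_k$ of at most $\delta^{25}$ small elements of $I_k$ such that each small $n\in I_k$ satisfies $\norm{T^n-T^{n'}}\le3$ for some $n'\in J_k$.

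\emph{Step 4: a random vector.} We form an indexed family of \emph{test vectors}. For every large $k$ it includes the vectors $\delta^{-3}z_i$ from Step 3. For $k\in\mathcal K$ we add further vectors in $200$ rounds. In each round apply Lemma~\ref{greedy} to the seminorms $\dist(T^nz,Y_n)$, $n\in J_k$, which \eqref{robust} allows. Multiply the resulting vectors by $\delta^{-0.1}$, and assign to each $n$ one at which its seminorm is largest. Here $Y_n$ is spanned by the images under $T^n$ of the vectors assigned to $n$ in earlier rounds. In this way each $n\in J_k$ receives test vectors $u_1,\dots,u_{200}$ with
\begin{equation}\label{indep}
\dist\big(T^nu_i,\spa\{T^nu_j:j<i\}\big)\ge\delta^{0.11}\qquad(1\le i\le200).
\end{equation}
By \eqref{sparse} and $\delta_k\ge k/2$, the sum $\sigma$ of the norms of all test vectors is finite. Let $x=\sum_ut_uu$, where $u$ runs over the test vectors and the $t_u$ are independent and uniformly distributed on the unit disc. Then $\norm{x}\le\sigma$.

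Suppose that $\norm{T^nx}\le\delta^{0.01}$ for some small $n\in I_k$. Then $\norm{T^{n'}x}\le2\delta^{0.01}$ for some $n'\in J_k$. Fix $n'$ and all coefficients except those of its vectors $u_1,\dots,u_{200}$. By \eqref{indep}, the last inequality confines $t_{u_{200}}$ to a set of diameter at most $4\delta^{-0.1}$. Once $t_{u_{200}}$ is fixed, it confines $t_{u_{199}}$ in the same way, and so on. Our event therefore has probability at most $\delta^{25}(4\delta^{-0.1})^{400}=O(\delta^{-15})$.

Suppose next that $\norm{T^nx}\le\delta^2$ for some large $n\in I_k$. By \eqref{auer}, $\abs{\ell_i(p(n))}\ge\delta^{18}$ for some $i$. Write $x=t\delta^{-3}z_i+x'$, where $x'$ is independent of $t$. Since $\norm{p(n)x}\le2\delta^2$, the coefficient $t$ lies within $2\delta^{-13}$ of the plane curve
\[
s\longmapsto-\delta^3\,\frac{f_i(p(s)x')}{\ell_i(p(s))},\qquad2^k\le s\le2^{k+1}.
\]
For fixed $i$ and $x'$ this has probability $O(\delta^{-12})$, by \eqref{count} with $N=r=2$ and $\eps=\delta^{-13}$. Summing over $i$, we get probability $O(\delta^{-11})$.

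By the Borel-Cantelli lemma, there is $x$ for which neither event occurs when $k$ is large. For this $x$,
\[
\max_{n\in I_k}\frac1{\norm{T^nx}}\le
\begin{cases}\delta_k^{-0.01},&k\in\mathcal K,\\ \delta_k^{-2},&k\notin\mathcal K,\end{cases}
\]
and these bounds are summable by \eqref{sparse}. The finitely many remaining terms are finite because $T$ is invertible.
\end{proof}

We can now show that the hypothesis of Theorem~\ref{main} cannot be dropped.

\begin{theorem}\label{counter}
Over either scalar field, there is a separable infinite dimensional Banach space $X$ which admits no completely distributionally irregular operator. In the complex case, $X$ is not a scrambled set for any operator on $X$.
\end{theorem}

\begin{proof}
Let $X$ be given by Proposition~\ref{space}. Suppose that $X$ is a scrambled set for $T=\alpha I+R$, where $R$ is $2$-summing. In finite dimensions, an orbit which accumulates at $0$ converges to $0$. So $T$ has no non-zero invariant subspace of finite dimension, and in particular $R\ne0$. Since $R^2$ is compact, it also follows that $R$ is quasinilpotent. If $\abs{\alpha}<1$, all orbits would converge to $0$; hence $\abs{\alpha}\ge1$.

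In the complex case, Theorem~\ref{escape} applied to $T/\alpha$ gives an orbit of $T$ which tends to infinity. This is a contradiction.

In the real case, the complexification of $X$ and its dual have $(E_b)$ for some $b$, as one sees by separating real and imaginary parts. Theorem~\ref{escape} then gives $x,y\in X$ such that the numbers
\[
\eps_k=\max_{n\in I_k}(\norm{T^nx}+\norm{T^ny})^{-1}
\]
are summable. Let $n\in I_k$. If the interval $\{t\in[0,1]:\norm{T^n(x+ty)}\le1\}$ is not empty, then $\norm{T^nx}\le1+\norm{T^ny}$, so its length is at most $2/\norm{T^ny}=O(\eps_k)$. Integrating in $t$, we find $t$ with
\[
\sum_k2^{-k}\,\abs{\{n\in I_k:\norm{T^n(x+ty)}\le1\}}<\infty .
\]
The orbit of $x+ty$ thus visits $B_X$ only along a set of density $0$. So $x+ty$ is non-zero and is not distributionally irregular.
\end{proof}

Theorems~\ref{main} and~\ref{counter} do not amount to a characterization of the spaces concerned, and the Li-Yorke assertion of Theorem~\ref{counter} is proved only for complex scalars.

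\begin{problem}
Suppose that $I+K$ is completely distributionally irregular for some $K\in\cN$. Must $X$ contain uniformly complemented $\ell_p^n$'s for some $p$?
\end{problem}

\end{document}
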